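\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Stable Cuscuta-Galileon Braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a necessary and sufficient condition for the linear stability of Cuscuta-Galileon thick branes, including the scalar fluctuations. For constant couplings it reduces to one inequality at each end of the extra dimension. Every brane of that model that joins minima of the potential violates it, and has a scalar spectrum unbounded from below. We find the exact range of asymptotic data for which stable branes exist. We then show that a constant Cuscuton coefficient is compatible with a stable brane between minima only if the Galileon coupling changes sign, and we construct such branes in closed form. They join absolute minima, are anti de Sitter on both sides, and reproduce four-dimensional Einstein gravity at large distances.
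\end{abstract}
\maketitle

Warped braneworlds describe our Universe as a four-dimensional slice of a five-dimensional spacetime. In the Randall-Sundrum model \cite{RS} the slice is thin, and it binds a massless graviton even though the extra dimension is infinite. A scalar kink coupled to gravity smooths the slice into a thick brane \cite{DeWolfe,Csaki,Gremm}. The kink also brings scalar fluctuations, which mix with the metric. They are known to be stable for canonical fields \cite{Giovannini,KKS}, and for Lagrangians with only first derivatives under two positivity conditions \cite{ZhongLiu}.

A noncanonical term that has received much attention is the Cuscuton \cite{cuscuton}. Andrade, Marques and Menezes \cite{AMM} built thick branes with it, and made its coefficient vanish at the minima of the potential so that the kink could end there. Bazeia, Lob\~ao, Marques and Menezes \cite{BLMM} showed that the coefficient can be constant if one adds a logarithmic Galileon term of Horndeski type \cite{Horndeski,PM}. They found kinks between minima with one Minkowski ($M$) end and one anti de Sitter ($AdS$) end. They also found $AdS$-$AdS$ branes, which have a normalizable graviton but do not end at minima. For both kinds they proved that the tensor fluctuations contain no tachyon. The scalar fluctuations were not analyzed, and they were also left open for the Horndeski branes of Ref.~\cite{Fu}.

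Here we treat all the sectors, allowing both couplings to depend on the field. We obtain the exact stability condition, Eq.~\eqref{criterion} below. It shows that the solutions plotted in Ref.~\cite{BLMM} are unstable, and that no choice of potential gives a stable brane between minima in that model. It also shows how to remove the obstruction. The result is an explicit brane with a constant Cuscuton coefficient that joins absolute minima, localizes gravity and is stable.

We use the signature $(-,+,+,+,+)$, opposite to that of Ref.~\cite{BLMM}, and write $s=\sqrt{\nabla_a\phi\nabla^a\phi}$ and $X=-s^2/2$. The action is $S=\int d^5x\sqrt{-g}\,(R/4+{\cal L}_s)$, with
\be\label{lag}
{\cal L}_s=X-f(\phi)\sqrt{|2X|}-\alpha(\phi)\ln|X|\,\Box\phi+2\alpha_\phi X\big(\ln|X|-2\big)-V(\phi).
\ee
The functions $f$, $\alpha$ and $V$ are real analytic. For constant $\alpha$ and $f=\beta$ this is the model of Ref.~\cite{BLMM}. The Lagrangian is singular at $X=0$, so regular static solutions are monotonic.

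Let $u^a=\nabla^a\phi/s$, and let $K=\nabla_au^a$ be the mean curvature of the level sets of $\phi$. Integrating by parts twice gives, up to divergences,
\be
-\alpha\ln|X|\,\Box\phi\simeq\alpha_\phi s^2\ln|X|+2\alpha u^a\nabla_as\simeq\alpha_\phi s^2\big(\ln|X|-2\big)-2\alpha sK .
\ee
Hence ${\cal L}_s\simeq-s^2/2-fs-2\alpha sK-V$. The term with $\alpha_\phi$ in Eq.~\eqref{lag} is chosen to keep this simple form, which also occurs in the extended Cuscuton theories \cite{ITK}.

We choose coordinates in which $\phi=\phi(y)$ with $\phi'>0$, and write
\be
ds^2=N^2dy^2+\gamma_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy).
\ee
Then $s=\phi'/N$ and $K_{\mu\nu}=(\gamma'_{\mu\nu}-D_\mu N_\nu-D_\nu N_\mu)/2N$. The Gauss-Codazzi relation gives $R\simeq{\cal R}+K^2-K_{\mu\nu}K^{\mu\nu}$, where ${\cal R}$ is the curvature of $\gamma_{\mu\nu}$. We complete the square with $\Theta_{\mu\nu}=K_{\mu\nu}-\frac43\alpha s\gamma_{\mu\nu}$ and get
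\be\label{adm}
S=\int d^4x\,dy\,N\sqrt{-\gamma}\Big[\frac14\big({\cal R}+\Theta^2-\Theta_{\mu\nu}\Theta^{\mu\nu}\big)-\frac c2s^2-fs-V\Big],\qquad c=1+\frac{32}{3}\alpha^2 .
\ee

For a flat brane, $N=1$, $N^\mu=0$ and $\gamma_{\mu\nu}=a^2\eta_{\mu\nu}$, with $a=e^{A(y)}$. In terms of
\be
\theta=A'-\frac43\alpha\phi',
\ee
the variations with respect to $N$ and $A$ give
\begin{subequations}\label{bg}
\begin{align}
V&=\frac c2\phi'^2-3\theta^2,\label{bga}\\
\theta'&=-\frac23\phi'\big(c\phi'+f+8\alpha\theta\big).\label{bgb}
\end{align}
\end{subequations}
For constant couplings these agree with the Einstein equations of Ref.~\cite{BLMM}. Differentiating the first one and using the second yields the scalar equation,
\be\label{kg}
V_\phi=c\phi''+\frac12c_\phi\phi'^2+4\theta\big(c\phi'+f+8\alpha\theta\big).
\ee

By a \emph{brane} we mean a solution on the whole $y$ axis with $\phi'>0$ and bounded $a$, such that $\phi$ and $A'$ have finite limits $v_\pm$ and $A'_\pm$ as $y\to\pm\infty$. Then $A'_-\geq0\geq A'_+$. An end is of type $M$ if its $A'_\pm$ vanishes, and of type $AdS$ otherwise.

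No assumption on the tails is needed to find the asymptotic behavior. Equation \eqref{bga} reads $\phi'^2/2+8\alpha A'\phi'-3A'^2-V=0$, a quadratic equation whose coefficients converge. So $\phi'$ converges, and its limit is zero because $\phi$ is bounded. By Eq.~\eqref{kg}, $\phi''$ converges too, and therefore tends to zero. With $f_\pm=f(v_\pm)$ and $\alpha_\pm=\alpha(v_\pm)$, we obtain $\theta\to A'_\pm$ and
\be\label{ends}
V(v_\pm)=-3{A'_\pm}^2,\qquad V_\phi(v_\pm)=4A'_\pm\big(f_\pm+8\alpha_\pm A'_\pm\big).
\ee

A first order framework follows by regarding $\theta$ as a function of $\phi$. Equations \eqref{bg} are solved by
\be\label{fo}
\phi'=-\frac1c\Big(\frac32\theta_\phi+8\alpha\theta+f\Big),\qquad A'=\theta+\frac43\alpha\phi',
\ee
with $V(\phi)$ defined by Eq.~\eqref{bga}. For constant $\alpha\neq0$ and $f=\beta$, Eq.~\eqref{bgb} can also be written as
\be\label{mono}
\frac{d}{d\phi}\Big[\Big(\theta+\frac{\beta}{8\alpha}\Big)e^{16\alpha\phi/3}\Big]=-\frac{2c}{3}\,\phi'\,e^{16\alpha\phi/3}<0,
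\ee
which is equivalent to the first order framework of Ref.~\cite{BLMM}.

We illustrate the procedure with two examples, whose stability is proved below. The first has constant couplings, $\alpha=3/32$ and $\beta=35\lambda/4$ with $\lambda>0$. Taking $\theta=-(35\lambda/24)(1+4\phi-\phi^2)$ gives $\phi'=\lambda(1-\phi^2)$, and so
\be\label{ex1}
\begin{gathered}
\phi=\tanh(\lambda y),\qquad A=-\frac{35}{6}\ln\cosh(\lambda y)-\frac43\tanh(\lambda y),\\
V=\frac{35}{64}\lambda^2(1-\phi^2)^2-\frac{1225}{192}\lambda^2(1+4\phi-\phi^2)^2 .
\end{gathered}
\ee
This $AdS$-$AdS$ brane has $A'_\pm=\mp35\lambda/6$. It belongs to the hyperbolic tangent family of Ref.~\cite{BLMM}, at parameter values not examined there.

The second example keeps the Cuscuton coefficient constant and makes the Galileon coupling odd. For any $k>0$ and $r>0$ we take
\be\label{ex2}
f=\beta=-\frac32kr,\qquad \alpha(\phi)=-\frac{3r}{16}\sin\phi,\qquad\theta=-k\sin\phi .
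\ee
Equations \eqref{fo} and \eqref{bga} give
\be\label{ex2V}
\phi'=\frac{12k\cos\phi\,(1+r\cos\phi)}{8+3r^2\sin^2\phi},\qquad
V=-3k^2+3k^2\cos^2\phi\left[1+\frac{3(1+r\cos\phi)^2}{8+3r^2\sin^2\phi}\right].
\ee
The kink runs between the simple zeros $v_\pm=\pm\pi/2$ of $\phi'$. These are nondegenerate \emph{absolute} minima of $V$. Integrating $dy/d\phi=1/\phi'$ and $dA/d\phi=\theta/\phi'+4\alpha/3$ by partial fractions, we find
\be\label{ex2A}
\begin{aligned}
12ky&=(8+3r^2)\,{\rm artanh}(\sin\phi)-3r\phi-r(5+3r^2)\int_0^\phi\frac{d\chi}{1+r\cos\chi},\\
e^{12A}&=(\cos\phi)^{8+3r^2}\left(\frac{1+r}{1+r\cos\phi}\right)^{5+3r^2}.
\end{aligned}
\ee
The remaining integral is elementary, and equals $\tan(\phi/2)$ for $r=1$. The brane is symmetric and has $A'_\pm=\mp k$. As $r\to0$ it becomes the sine-Gordon brane of Ref.~\cite{Gremm}.

We now turn to linear stability. We expand the action \eqref{adm} to second order, as is done for generalized Galileons in cosmology \cite{KYY}. From here on, four-dimensional indices are raised with $\eta^{\mu\nu}$, and we consider Fourier modes on which $\partial^2\equiv\partial_\mu\partial^\mu$ equals $m^2$. Modes with $m^2=0$ have real frequency, and we return to the massless sector at the end.

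For $m^2\neq0$ we can leave $\phi$ unperturbed and write
\be
N=1+n,\qquad N^\mu=\partial^\mu B+B^\mu,\qquad\gamma_{\mu\nu}=a^2e^{2\zeta}(e^h)_{\mu\nu},
\ee
where $B^\mu$ is transverse and $h_{\mu\nu}$ is transverse and traceless. This fixes the gauge completely, so no equation is lost \cite{MST}. The three sectors decouple. The tensor and vector parts are the same as in Einstein gravity,
\be\label{TV}
{\cal L}_T=-\frac1{16}\big[a^4(h'_{\mu\nu})^2+a^2(\partial_\sigma h_{\mu\nu})^2\big],\qquad{\cal L}_V=-\frac18a^4(\partial_\mu B_\nu)^2 .
\ee
The vector equation gives $B^\mu=0$. The tensor equation $-(a^4h_{\mu\nu}')'=m^2a^2h_{\mu\nu}$ has a nonnegative spectrum, as found in Ref.~\cite{BLMM}. Its constant zero mode is normalizable when $I=\int a^2dy$ is finite.

In the scalar sector one has, exactly,
\be
N\Theta^\mu{}_\nu=(\theta+\zeta'-\partial B\cdot\partial\zeta)\delta^\mu_\nu-\partial^\mu\partial_\nu B,\qquad
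{\cal R}=-6a^{-2}e^{-2\zeta}\big[\partial^2\zeta+(\partial\zeta)^2\big].
\ee
We insert these in Eq.~\eqref{adm}, use Eq.~\eqref{bga}, and drop the divergence $(\partial^2B)^2-(\partial_\mu\partial_\nu B)^2$. Through second order, the Lagrangian is
\be
a^4e^{4\zeta}\Big\{\frac1N\Big[-V+6\theta\zeta'+3\zeta'^2-6\theta\,\partial B\cdot\partial\zeta-\frac32(\theta+\zeta')\partial^2B\Big]-f\phi'-NV\Big\}
-\frac32Na^2e^{2\zeta}\big[\partial^2\zeta+(\partial\zeta)^2\big].
\ee
By Eqs.~\eqref{bg}, $a^4e^{4\zeta}(-2V-f\phi'+6\theta\zeta')=\frac32(a^4e^{4\zeta}\theta)'$. The combination $e^{4\zeta}(4\partial B\cdot\partial\zeta+\partial^2B)$ is also a divergence. What remains is
\be\label{LS}
{\cal L}_S=a^4\Big[3C^2-\frac34Gn^2-\frac32m^2CB\Big]-\frac32m^2a^2\big(\zeta^2+n\zeta\big),\qquad C=\zeta'-\theta n,\qquad G=\frac23c\phi'^2>0 .
\ee

The usual next step is to solve $C=0$ for $n$. This divides by $\theta$, which vanishes inside every $AdS$-$AdS$ brane. In cosmology such a point is called a $\gamma$-crossing, and the perturbations are known to pass through it regularly \cite{Ijjas,MRV}. We avoid the division by defining $\psi$ and $\Phi$ through
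\be
a^2B=\psi+\frac{2a^2C}{m^2},\qquad\Phi=\zeta-\theta\psi .
\ee
Equation \eqref{LS} becomes
\be
{\cal L}_S=-\frac34a^4Gn^2-\frac32m^2a^2\big(\psi\zeta'+\zeta^2+n\Phi\big),
\ee
and the auxiliary field is $n=-m^2\Phi/(a^2G)$. We also have the identity
\be
a^2(\psi\zeta'+\zeta^2)=a^2\Big[\psi(\Phi'+2\theta\Phi)+\Phi^2-\frac12F\psi^2\Big]+\frac12(a^2\theta\psi^2)',
\ee
where $F=-\theta'+2\theta(A'-\theta)$. By Eq.~\eqref{bgb},
\be\label{FZ}
F=\frac23\phi'Z,\qquad Z=c\phi'+f+12\alpha\theta=-\frac32\theta_\phi+4\alpha\theta .
\ee

Let $b=\exp\int\theta\,dy$. The ratio $a/b=\exp\int(4\alpha/3)\,d\phi$ is bounded above and away from zero. With $U=b^2\Phi$ and $w=a^2\psi/b^2$, the Lagrangian takes the form
\be\label{LU}
{\cal L}_S=-\frac34m^2\Big[2wU'-pw^2+(q-m^2\rho)U^2\Big],\qquad p=\frac{b^4F}{a^2},\quad q=\frac{2a^2}{b^4},\quad\rho=\frac1{b^4G}.
\ee
Its equations are
\be\label{system}
U'=pw,\qquad w'=(q-m^2\rho)U .
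\ee
All the coefficients are smooth, so $\zeta$, $n$ and $B$ are finite at the zeros of both $\theta$ and $F$. Eliminating $w$ gives the Sturm-Liouville problem
\be\label{SL}
{\cal H}U\equiv\frac1\rho\Big[-\Big(\frac{U'}p\Big)'+qU\Big]=m^2U
\ee
in $L^2(\rho\,dy)$. For $\alpha=f=0$ one has $F=G=-A''$ and $b=a$, and Eq.~\eqref{SL} reduces to the equation for $\Phi$ known from canonical branes \cite{Giovannini,KKS}.

The function $F$ obeys
\be\label{cfun}
\Big(\frac{b^2\theta}{a^2}\Big)'=-\frac{b^2}{a^2}F ,
\ee
a relation whose analogue underlies the no-go theorems for nonsingular Horndeski cosmologies \cite{LMR,Kobayashi}. If $F$ vanished identically, Eq.~\eqref{cfun} and $A'_-\geq0\geq A'_+$ would force $\theta\equiv0$ and $f=-c\phi'$. This is impossible for constant $f$, because $\phi'$ is positive and tends to zero. For general $f$ we exclude this degenerate case. The zeros of the analytic function $F$ are then isolated.

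We use two standard facts \cite{Weidmann,Zettl}, valid for real, locally integrable $p$, $q$, $\rho$ with $\rho>0$ and $p\neq0$ almost everywhere, whatever the sign of $p$. First, ${\cal H}$ defined on compactly supported functions has self-adjoint extensions. Second, the extension is unique if, at each end, some solution for some value of $m^2$ is not square integrable. For compactly supported real $U$ in the domain,
\be\label{form}
\langle U,{\cal H}U\rangle=\int\big(pw^2+qU^2\big)dy,\qquad U'=pw .
\ee

Suppose first that $F\geq0$ everywhere. At $m^2=0$, the solution of Eq.~\eqref{system} with $U(0)=1$ and $w(0)=0$ satisfies $U\geq1$ on the whole axis. Since $b$ is bounded and $\phi'\to0$, we have $\rho\to\infty$ at both ends, so this solution is square integrable at neither. Thus ${\cal H}$ has a unique self-adjoint extension, which is nonnegative by Eq.~\eqref{form}.

Zero is not an eigenvalue of this operator. For a nontrivial real solution with $m^2=0$, the product $Uw$ is nondecreasing and not constant, because $(Uw)'=pw^2+qU^2$. So it is positive near $+\infty$ or negative near $-\infty$. At that end $(U^2)'=2pUw$ prevents $U$ from decaying.

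There are no massive ghosts either. On a spectral component of ${\cal H}$ with value $M^2>0$, Eq.~\eqref{LU} is $\frac34m^2(m^2-M^2)$ times the squared norm of $U$. The residue of its propagator at $m^2=M^2$ therefore has the sign of an ordinary scalar particle.

Suppose now that $F<0$ on some interval. Take $U_j=\chi(y)\sin(jy)$, with $\chi$ smooth and supported inside it. The norms of the $U_j$ are bounded, whereas
\be
\langle U_j,{\cal H}U_j\rangle=-\frac{j^2}{2}\int\frac{\chi^2}{|p|}\,dy+O(j)\longrightarrow-\infty .
\ee
Every self-adjoint extension is then unbounded from below, as is familiar for Sturm-Liouville operators whose leading coefficient takes negative values \cite{Moller}. A component with $m^2<0$ and zero spatial momentum grows as $e^{|m|t}$. Hence arbitrarily fast growth occurs, whatever the boundary conditions at infinity.

Let us call a brane stable if it has no tachyons and no massive ghosts. We have proved that \emph{a brane is stable if and only if}
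\be\label{criterion}
Z=f+12\alpha A'+\Big(1-\frac{16}{3}\alpha^2\Big)\phi'\geq0\qquad\text{for all }y,
\ee
\emph{and otherwise its scalar spectrum is unbounded from below.} Where $Z>0$, Eq.~\eqref{SL} also shows that short scalar waves cross the brane with squared speed $G/F=c\phi'/Z$.

The criterion has two immediate consequences. A stable brane must have
\be\label{Zpm}
Z_\pm\equiv\lim_{y\to\pm\infty}Z=f_\pm+12\alpha_\pm A'_\pm\geq0 .
\ee
Also, its ends cannot both be of type $M$, since by Eq.~\eqref{cfun} the function $b^2\theta/a^2$ is strictly decreasing.

We apply these to branes that join critical points of $V$. The force in Eq.~\eqref{ends} contains $f+8\alpha A'$, whereas the kinetic coefficient \eqref{Zpm} contains $f+12\alpha A'$. Let $f=\beta\neq0$, with $\alpha(\phi)$ arbitrary. At a critical point, Eq.~\eqref{ends} gives
\be\label{key}
Z_\pm=\beta\quad\text{at an $M$ end},\qquad Z_\pm=4\alpha_\pm A'_\pm=-\frac\beta2\quad\text{at an $AdS$ end}.
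\ee
These values have opposite signs, so every $M$-$AdS$ brane between critical points is unstable. The $M$-$M$ case has already been excluded. Therefore \emph{a stable brane with constant $\beta\neq0$ that joins critical points of $V$ is of type $AdS$-$AdS$, and it has}
\be\label{nogo}
\beta<0,\qquad\alpha(v_-)>0>\alpha(v_+).
\ee

If instead $\beta=0$ and $\alpha$ is a nonzero constant, Eq.~\eqref{ends} forces both ends to be of type $M$. It follows that \emph{for constant $(\alpha,\beta)\neq(0,0)$, every brane joining critical points of the potential is unstable.} This covers all the branes between minima in Ref.~\cite{BLMM}. A field-dependent $f$ does not rescue the $AdS$-$AdS$ case with constant $\alpha\neq0$, since $Z_\pm=4\alpha A'_\pm$ still have opposite signs.

The model with constant couplings does have stable branes, and we can characterize all of them: \emph{for constant $\alpha$ and $f=\beta$, a brane is stable if and only if}
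\be\label{const}
\beta+12\alpha A'_-\geq0\qquad\text{and}\qquad\beta+12\alpha A'_+\geq0 .
\ee
Necessity is Eq.~\eqref{Zpm}. For $\alpha=0$, sufficiency follows from $Z=\phi'+\beta$. The case $\alpha<0$ is mapped to $\alpha>0$ by reversing the signs of $\phi$ and $y$, so let $\alpha>0$. The second inequality gives $\beta\geq0$ and $A'_++\beta/8\alpha\geq\beta/24\alpha\geq0$. Equation \eqref{mono} then implies $\beta+8\alpha\theta>0$ for all $y$. By Eq.~\eqref{bgb}, $\theta$ decreases, so $\theta>A'_+$ and $Z>c\phi'>0$. This proves stability, and shows that these branes have no superluminal scalar waves.

The brane \eqref{ex1} has $Z_\pm=35\lambda(4\mp3)/16>0$, so it is stable. For the general hyperbolic tangent solution of Ref.~\cite{BLMM}, with the integration constant $h_0$ used there, one has
\be
Z_\pm=-\frac\beta2+\frac{3\lambda(3+32\alpha^2)(3\mp16\alpha)}{256\alpha^2}-12\alpha h_0e^{\mp16\alpha/3}.
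\ee
The $AdS$-$AdS$ branes plotted in that work have $\beta=\lambda=1$, $h_0=-0.1$ and $\alpha>3/16$. In $Z_+$ the second term is then negative and the third is smaller than $0.1$. These branes are unstable as well.

We can also say exactly which asymptotic data are allowed. Fix $\alpha>0$, $\beta$, the curvatures $k_-=A'_-\geq0$ and $k_+=-A'_+>0$, and the field range $\Delta=v_+-v_->0$. A stable brane with these data exists for some potential if and only if
\be\label{range}
\beta\geq12\alpha k_+\qquad\text{and}\qquad e^{16\alpha\Delta/3}<\frac{\beta+8\alpha k_-}{\beta-8\alpha k_+}.
\ee
The first condition is Eq.~\eqref{const}, and the second follows by integrating Eq.~\eqref{mono} from $v_-$ to $v_+$. Conversely, set $\phi'=\lambda(\phi-v_-)(v_+-\phi)$ and integrate Eq.~\eqref{mono} with $\theta(v_-)=k_-$. Under the conditions \eqref{range}, exactly one $\lambda>0$ gives $\theta(v_+)=-k_+$, and Eq.~\eqref{bga} supplies the potential. All these branes have $V_\phi(v_+)=-4k_+(\beta-8\alpha k_+)<0$, so they end on a slope of $V$.

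The second example satisfies the necessary conditions \eqref{nogo}. Inserting Eq.~\eqref{ex2} in Eq.~\eqref{FZ} gives
\be
Z=\frac32k\cos\phi+\frac34kr\sin^2\phi>0\qquad\text{for }|\phi|\leq\frac\pi2 .
\ee
Hence \emph{for every $\beta<0$ and $k>0$, Eqs.~\eqref{ex2}--\eqref{ex2A} give a stable $AdS$-$AdS$ brane that joins absolute minima of the potential.} At its center, where $\theta=0$, one has $Z=c\phi'+\beta<c\phi'$, so scalar waves cross the core faster than light. By Eq.~\eqref{nogo}, this happens for any stable brane between minima with constant $\beta\neq0$. It creates no closed causal curves on this background, since $t$ increases along both the light cone and the scalar cone.

It remains to examine the massless sector and the localization of gravity. We do this through the exchange amplitude between sources, as in Refs.~\cite{GT,STZ}. Consider any stable $AdS$-$AdS$ brane, for which $I$ is finite. By Eq.~\eqref{cfun}, $\theta$ has a single zero. We put it at $y=0$ and normalize $a(0)=b(0)=1$, so that $\zeta(0)=U(0)$.

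A conserved source $\tau^{\mu\nu}(x)$ with trace $\tau$, placed on this level set of $\phi$, couples through $\frac12\tau^{\mu\nu}h_{\mu\nu}+\tau U$. Let $Q^2=-m^2>0$. The stationary value of the action given by Eqs.~\eqref{TV} and \eqref{LU} is, for each Fourier mode,
\be\label{amp0}
{\cal A}={\cal G}_T(Q^2)\Big(\tau_{\mu\nu}\tau^{\mu\nu}-\frac{\tau^2}3\Big)-\frac{{\cal G}_S(Q^2)}{3Q^2}\,\tau^2 .
\ee
Here ${\cal G}_T$ and ${\cal G}_S$ are the Green functions of $-\partial_ya^4\partial_y+Q^2a^2$ and $-\partial_yp^{-1}\partial_y+q+Q^2\rho$, with both arguments at $y=0$. By the spectral theorem,
\be
{\cal G}_T=\frac1{IQ^2}+\int\frac{d\sigma_T(M)}{Q^2+M^2},\qquad{\cal G}_S=\int\frac{d\sigma_S(M)}{Q^2+M^2},
\ee
where $\sigma_T$ and $\sigma_S$ are positive measures on $M>0$.

We need the limit ${\cal G}_S(0)$. The quantity $1/{\cal G}_S(Q^2)$ is the infimum of $\int[pw^2+(q+Q^2\rho)U^2]dy$ over compactly supported $U$ with $U'=pw$ and $U(0)=1$. It increases with $Q^2$, so we may exchange the two infima and set $Q=0$.

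On an interval $[0,Y]$ with $U(Y)=0$, the minimizer solves Eq.~\eqref{system} with $m^2=0$, and the minimum is $-w(0)$. In the original variables that system reads $\zeta'=0$ and $(a^2\psi)'=2a^2\zeta$. The boundary conditions give $\zeta=1$ and $\psi(Y)=1/\theta(Y)$. Therefore
\be
-w(0)=2\int_0^Ya^2dy-\frac{a^2(Y)}{\theta(Y)}\longrightarrow2\int_0^\infty a^2dy\qquad(Y\to\infty).
\ee
Adding the contribution of $y<0$ gives ${\cal G}_S(0)=1/(2I)$. Equation \eqref{amp0} becomes
\be\label{amp}
{\cal A}=\frac{\tau_{\mu\nu}\tau^{\mu\nu}-\tau^2/2}{IQ^2}
+\Big(\tau_{\mu\nu}\tau^{\mu\nu}-\frac{\tau^2}3\Big)\int\frac{d\sigma_T(M)}{Q^2+M^2}
+\frac{\tau^2}3\int\frac{d\sigma_S(M)}{M^2(Q^2+M^2)} .
\ee

The first term is exactly the graviton exchange of four-dimensional Einstein gravity, with Newton constant $1/(4\pi I)$. No massless scalar or ghost is exchanged. The other two terms describe massive particles of spin two and spin zero with positive residues. Multiplied by $Q^2$ they vanish as $Q\to0$, so the first term dominates at large distances.

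In summary, the linear stability of a Cuscuta-Galileon brane is decided by the sign of the single function $Z$ in Eq.~\eqref{criterion}. With constant couplings, the cancellation that lets the kink end at minima always makes $Z$ negative somewhere. The stable branes of that model are those that obey Eq.~\eqref{const}. With a constant Cuscuton coefficient, a stable brane between minima requires a Galileon coupling that changes sign. The family \eqref{ex2} shows that this can be achieved, together with a potential bounded from below and localized Einstein gravity.

Our results concern linear perturbations. The Lagrangian is singular at $X=0$, which the kink approaches at infinity, so nonlinear stability and the scale of strong coupling need a separate study. Other natural questions are the size of the scalar correction to Newton's law in Eq.~\eqref{amp}, and the extension to branes with de Sitter slices.

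\end{document}
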